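\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Finiteness of the square function and rectifiability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mayboroda and Volberg showed that if a measure has positive and finite upper $s$-density and a finite Riesz square function on a set of positive measure, then $s$ is an integer and the set is rectifiable. We give a short, self-contained proof in every dimension and codimension. The main tool is an elementary inequality for a kernel that is positive definite on planes.
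\end{abstract}

\section{Introduction}

Let $\mu$ be a finite Radon measure in $\RR^d$ and let $0<s\le d$. The Riesz transform of $\mu$ over an annulus, and the square function built from it, are
\[
R^s_{a,b}\mu(x):=\int_{a<|x-y|\le b}\frac{x-y}{|x-y|^{s+1}}\,d\mu(y),\qquad
S\mu(x):=\Big(\int_0^\infty|R^s_{t,2t}\mu(x)|^2\,\frac{dt}{t}\Big)^{1/2}.
\]
We write $\theta^{s,*}_\mu(x):=\limsup_{r\to0}r^{-s}\mu(B(x,r))$ for the upper density and $H^s$ for Hausdorff measure. A set is \emph{$n$-rectifiable} if countably many $n$-dimensional $C^1$ submanifolds cover $H^n$-almost all of it.

This note gives a new proof of the following theorem of Mayboroda and Volberg \cite{MV1,MV2}.

\begin{theorem}\label{main}
Let $\mu$ be a finite Radon measure in $\RR^d$, let $s\in(0,d]$, and let $E\subset\RR^d$ be a set with $H^s(E)>0$ such that
\begin{equation}\label{hyp}
0<\theta^{s,*}_\mu(x)<\infty\quad\text{and}\quad S\mu(x)<\infty\qquad\text{for all }x\in E.
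\end{equation}
Then $s$ is an integer and $E$ is $s$-rectifiable.

In particular, this conclusion holds for a compact set $E$ with $0<H^s(E)<\infty$ on which $S(H^s|_E)$ is finite.
\end{theorem}

The condition $H^s(E)>0$ is implicit in \cite{MV2}. Null sets are trivially rectifiable when $s$ is an integer, and they cannot force $s$ to be one: take $E=\{0\}$ and $d\mu=|x|^{s-d}dx$ on the unit ball.

The link between square functions and rectifiability goes back to David and Semmes \cite{DS}, who worked with Ahlfors regular measures and all odd kernels. For principal values of the Riesz transform, Mattila and Preiss \cite{MP} obtained rectifiability when the lower density is positive, and Tolsa \cite{To} removed that assumption. The proof of Theorem~\ref{main} outlined in \cite{MV2} adapts Tolsa's method. It needs a non-homogeneous $T1$ theorem, $L^2$ estimates on Lipschitz graphs and L\'eger's construction \cite{Le}, while non-integer $s$ is excluded separately in \cite{MV1}. A second proof is due to Jaye, Nazarov and Tolsa \cite[\S1.6]{JNT}. It combines the $T1$ theorem, their description of the measures with an $L^2$ bounded square function, and the rectifiability criterion of Azzam and Tolsa \cite{AT} (see also \cite{ENV}). Villa \cite{Vi} proved a converse for a closely related square function. The David--Semmes problem for the Riesz transform itself is solved in codimension one in \cite{NTV}, and a solution in higher codimension is presented in the preprint \cite{OA}. Both papers concern Ahlfors regular measures.

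Our proof uses none of these results. Rectifiability can fail in two ways: the density may drop as the scale decreases, or the approximating planes may keep turning. In Section~\ref{sec2} we rule out the first by showing that a quadratic energy of the measure can decrease only at a rate given by the squared $\beta$-numbers. The second is then reduced to the first. If the directions normal to an initial plane are stretched, any steep piece of the measure acquires low density. So the points that keep their density after the stretching lie on a Lipschitz graph, and no approximating surface has to be built. The required bound on the $\beta$-numbers comes from two applications of Taylor's formula.

Several ingredients are borrowed. Stopping at low density is standard since \cite{DS,Le}, and the positive definite function in Lemma~\ref{kernel} is the classical one from \cite{Sch}. The averaging of the kernel in \eqref{average} is as in \cite[\S1.5]{JNT}. Lemma~\ref{blowup} adapts an argument of \cite{MP}, in the smooth form found in \cite{To} and \cite[\S4]{JNT}. Lemma~\ref{decay} is an excess decay estimate of the kind familiar from \cite{Al}; related estimates are central to \cite{JNT} and \cite{OA}. We have not seen the energy inequality of Section~\ref{sec2}, or its combination with the stretching, in earlier work.

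Apart from weak compactness of measures and extension of Lipschitz functions, we quote only three facts from the textbook \cite{Ma}.
\begin{enumerate}
\item[(F1)] If $F$ is Borel, then $\mu(F\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$ for $\mu$-a.e.\ $x\in F$ (Corollary~2.14).
\item[(F2)] A $\mu$-null set on which $\theta^{s,*}_\mu>0$ is $H^s$-null (Theorem~6.9). If $E$ is Borel and $H^s(E)<\infty$, then $H^s|_E$ has positive and finite upper density $H^s$-a.e.\ on $E$ (Theorem~6.2).
\item[(F3)] A Lipschitz graph over an $n$-plane is $n$-rectifiable (Theorem~15.21).
\end{enumerate}

\section{An $L^2$ estimate and the lower density}\label{sec2}

We first fix the notation. There is nothing to prove when $s=d$, so assume $s<d$ and put $n:=\lfloor s\rfloor$. Balls are open, planes are affine, and $\|\mu\|$ is the total mass. The constants $c,C>0$ depend only on $d$ and $s$ unless we say otherwise. For a function $f$ on $\RR^d$ let $f_t(z):=t^{-s}f(z/t)$, and set $w(z):=(1+|z|)^{-d-5}$. If
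\begin{equation}\label{growth}
\mu(B(x,r))\le Mr^s\qquad\text{for all }r>0,
\end{equation}
then summation over dyadic annuli gives, for $t>0$ and $\Lambda\ge0$,
\begin{equation}\label{tail}
\int_{|y-x|\ge\Lambda t}\Big(1+\frac{|y-x|}{t}\Big)^4w_t(y-x)\,d\mu(y)\le\frac{CM}{1+\Lambda}.
\end{equation}
We say that $\mu$ has \emph{growth $M$} if \eqref{growth} holds at every $x\in\RR^d$.

We use a weighted version of Jones's $\beta$-numbers,
\[
\beta_\mu(x,t)^2:=\inf_L\int\Big(\frac{\dist(y,L)}{t}\Big)^2w_t(y-x)\,d\mu(y),
\]
where $L$ runs over all $n$-planes. This least squares problem has a minimizer, which we call a \emph{best plane}. The function $\beta_\mu$ is continuous in $(x,t)$. For $\tau>0$ put
\[
J^\tau_\mu(x,r):=\sup_{0<t\le r}\beta_\mu(x,t)^2+\sup_I\int_I\beta_\mu(x,t)^2\,\frac{dt}{t}.
\]
Here $I$ runs over the compact intervals in $(0,r]$ such that $\mu(B(x,t))>\tau t^s$ for all $t\in I$, and $\sup\emptyset:=0$. The quantity $J^\tau_\mu(x,r)$ is non-decreasing in $r$ and in $\mu$. It is lower semicontinuous in $x$, because $\mu(B(x,t))$ is lower semicontinuous in $(x,t)$. All these notions are compatible with rigid motions and with the rescalings $\mu\mapsto r^{-s}\mu(x+r\,\cdot)$.

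The following theorem is the heart of the proof.

\begin{theorem}\label{density}
Let $s=n$. For all $m,M>0$ there are $\tau,\eps_0>0$ with the following property. Suppose that $\sigma$ has growth $M$, that $\|\sigma\|\ge m$, that $\supp\sigma$ has diameter at most $1$, and that $J^\tau_\sigma(x,1)\le\eps_0$ for $\sigma$-a.e.\ $x$. Then
\[
\sigma\big(\{x:\ \sigma(B(x,t))>\tau t^n\ \text{ for all }0<t\le1\}\big)>0.
\]
\end{theorem}

It rests on a kernel that has mean zero on $n$-planes and yet is positive definite up to an error of size $\beta^2$.

\begin{lemma}\label{kernel}
Let $s=n$. There is a bounded continuous radial function $k$ on $\RR^d$ such that:
\begin{enumerate}
\item[(a)] for every finite compactly supported measure $\nu$ and every $t>0$,
\[
\iint k_t(x-y)\,d\nu(x)\,d\nu(y)\ge-C\int\beta_\nu(x,t)^2\,d\nu(x);
\]
\item[(b)] the function $K:=\int_1^\infty k_t\,\frac{dt}{t}$ satisfies $|K|\le Cw$ everywhere, and $K(z)\ge c$ for $|z|\le1$.
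\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-zero radial Schwartz function $\chi\ge0$ on $\RR^d$ whose Fourier transform is supported in $B(0,1)$. For example, take the square of a real radial Schwartz function with spectrum in $B(0,1/2)$. With $d\omega$ the uniform probability measure on $S^{n-1}$, define
\[
\kappa:=\chi*\chi,\qquad j(r):=\int_{S^{n-1}}\cos(r\omega_1)\,d\omega,\qquad k(z):=j(|z|)\,\kappa(z).
\]
For $z\in\RR^n$ we have $j(|z|)=\int_{S^{n-1}}e^{iz\cdot\omega}\,d\omega$, so the kernel $j(|x-y|)$ is positive definite on every $n$-plane.

(a) By scaling we may take $t=1$. Let $L$ be an $n$-plane and $\Pi$ the orthogonal projection onto $L$. By Pythagoras' theorem,
\[
0\le|x-y|^2-|\Pi x-\Pi y|^2\le2\dist(x,L)^2+2\dist(y,L)^2.
\]
Since $|j'(r)|\le r$, we have $|j(a)-j(b)|\le\frac12|a^2-b^2|$, and therefore
\[
j(|x-y|)\ge j(|\Pi x-\Pi y|)-\dist(x,L)^2-\dist(y,L)^2.
\]
For $u\in\RR^d$ let $d\nu_u(x):=\chi(x-u)\,d\nu(x)$. Integrate the last inequality against $\nu_u\times\nu_u$. The first term on the right has a non-negative integral, and $L$ is arbitrary, so
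\[
\iint j(|x-y|)\,d\nu_u(x)\,d\nu_u(y)\ge-2\|\nu_u\|\,b(u),\qquad b(u):=\inf_L\int\dist(y,L)^2\,d\nu_u(y).
\]
Now integrate in $u$, using $\int\chi(x-u)\chi(y-u)\,du=\kappa(x-y)$. This gives
\begin{align*}
\iint k(x-y)\,d\nu(x)\,d\nu(y)&\ge-2\int\Big(\int\chi(x-u)\,b(u)\,du\Big)d\nu(x)\\
&\ge-2\int\Big(\inf_L\int\dist(y,L)^2\,\kappa(x-y)\,d\nu(y)\Big)d\nu(x).
\end{align*}
As $\kappa\le Cw$, this proves (a).

(b) The restriction of $\kappa$ to $\RR^n\times\{0\}$ has Fourier transform $c\int_{\RR^{d-n}}\widehat\kappa(\xi,\eta)\,d\eta$, which vanishes for $|\xi|=1$. Averaging over $\xi\in S^{n-1}$, we see that $k$ has integral zero over $\RR^n\times\{0\}$. In terms of the radial profile, $\int_0^\infty k(\rho)\rho^{n-1}d\rho=0$. The substitution $\rho=|z|/t$ now gives
\[
K(z)=|z|^{-n}\int_0^{|z|}k(\rho)\rho^{n-1}\,d\rho=-|z|^{-n}\int_{|z|}^\infty k(\rho)\rho^{n-1}\,d\rho\qquad(z\ne0).
\]
So $K$ is bounded and decays faster than any power. Finally, if $|z|\le1\le t$, then $k(z/t)\ge\kappa(z/t)\cos1\ge0$, and $\kappa(z/t)\ge\kappa(0)/2>0$ once $t\ge C$. Hence $K(z)\ge c$.
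\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Define the stopping scale
\[
h(x):=\sup\{t\in(0,1]:\ \sigma(B(x,t))\le\tau t^n\}.
\]
It is upper semicontinuous and satisfies $\sigma(B(x,h(x)))\le\tau h(x)^n$. We must show that $\sigma(\{h=0\})>0$. For $\Lambda\ge2$ and $0<\rho<1$ put $g:=\max(h/\Lambda,\rho)$, and consider the energy
\[
\mathcal E:=\iint K_{\max(g(x),g(y))}(x-y)\,d\sigma(x)\,d\sigma(y).
\]

We first bound $\mathcal E$ from below. Let $\sigma^t:=\sigma|_{\{g<t\}}$, so that $\sigma^t=\sigma$ for $t\ge1$. Since $K_a=\int_a^\infty k_t\,\frac{dt}{t}$, Fubini's theorem and Lemma~\ref{kernel} give
\begin{align*}
\mathcal E&=\iint K(x-y)\,d\sigma(x)\,d\sigma(y)+\int_\rho^1\iint k_t(x-y)\,d\sigma^t(x)\,d\sigma^t(y)\,\frac{dt}{t}\\
&\ge c\|\sigma\|^2-C\int\!\!\int_{g(x)}^1\beta_\sigma(x,t)^2\,\frac{dt}{t}\,d\sigma(x)
\ \ge\ c\|\sigma\|^2-C\eps_0(1+\log\Lambda)\|\sigma\|.
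\end{align*}
In the last step we used $J^\tau_\sigma(x,1)\le\eps_0$: the scales in $(h(x),1]$ contribute at most $\eps_0$, and those in $[h(x)/\Lambda,h(x)]$ at most $\eps_0\log\Lambda$.

For the upper bound, symmetry and $|K|\le Cw$ give
\[
\mathcal E\le C\iint w_{g(x)}(y-x)\,d\sigma(y)\,d\sigma(x).
\]
By \eqref{tail}, the inner integral is always at most $CM$. If $h(x)\ge\Lambda\rho$, then $\Lambda g(x)=h(x)$, and the inner integral is at most
\[
g(x)^{-n}\sigma(B(x,h(x)))+CM/\Lambda\le\tau\Lambda^n+CM/\Lambda.
\]

Compare the two bounds, divide by $\|\sigma\|$ and let $\rho\to0$. We obtain
\[
cm\le C\Big(\frac M\Lambda+\tau\Lambda^n+\eps_0(1+\log\Lambda)\Big)+CM\,\frac{\sigma(\{h=0\})}{\|\sigma\|}.
\]
Choose $\Lambda$ large, and then $\tau$ and $\eps_0$ small, so that the first term on the right is at most $cm/2$. Then $\sigma(\{h=0\})>0$.
\end{proof}

\section{From the square function to a Lipschitz graph}

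We split Theorem~\ref{main} into two propositions. The first is purely geometric.

\begin{proposition}\label{graph}
Let $\sigma\ne0$ be a finite measure with growth $M$. Suppose that, for $\sigma$-a.e.\ $x$,
\[
\theta^{s,*}_\sigma(x)>0\qquad\text{and}\qquad\lim_{r\to0}J^\tau_\sigma(x,r)=0\quad\text{for every }\tau>0.
\]
Then $s=n$, and $\sigma(\Gamma)>0$ for some Lipschitz graph $\Gamma$ over an $n$-plane.
\end{proposition}

The second derives its main hypothesis from the square function.

\begin{proposition}\label{flat}
Let $\mu$ be a finite measure, and let $F$ be a compact set such that \eqref{growth} holds and $S\mu(x)\le M$ at every $x\in F$. Then, for $\mu$-a.e.\ $x\in F$, we have $\lim_{r\to0}J^\tau_\mu(x,r)=0$ for every $\tau>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace $E$ by the Borel set of all points that satisfy \eqref{hyp}. By (F2), $\mu(E)>0$. Let $E'\subset E$ be a Borel set with $\mu(E')>0$. Since $\mu$ is finite, every point of $E$ satisfies \eqref{growth} for some $M$. So $E'$ contains a compact set $F$ of positive measure to which Proposition~\ref{flat} applies. The measure $\sigma:=\mu|_F$ has growth $2^sM$, it has positive upper density almost everywhere by (F1), and $J^\tau_\sigma\le J^\tau_\mu$. By Proposition~\ref{graph}, $s=n$ and $E'$ meets a Lipschitz graph in positive measure.

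Now take a countable union $U$ of Lipschitz graphs that maximizes $\mu(E\cap U)$. The previous paragraph shows that $\mu(E\setminus U)=0$. Hence $H^n(E\setminus U)=0$ by (F2), and $E$ is rectifiable by (F3). The last assertion of the theorem follows from the second part of (F2).
\end{proof}

To prove Proposition~\ref{flat} we pass to a smooth kernel. Fix a smooth non-increasing function $\psi$ on $[0,\infty)$ that equals $1$ on $[0,4]$ and $0$ on $[5,\infty)$, and let
\[
\varphi(r):=\int_1^2a^s\psi(ar)\,da=r^{-s-1}\int_r^{2r}\rho^s\psi(\rho)\,d\rho.
\]
Then $\varphi$ is smooth and non-increasing, equals a constant $\ge1$ on $[0,2]$, and vanishes on $[5,\infty)$. Put
\[
v_\mu(x,t):=t^{-s-1}\int(x-y)\,\varphi\Big(\frac{|x-y|}{t}\Big)d\mu(y),\qquad
\gamma_\mu(x,t)^2:=t^{-s}\int_{B(x,t)}|v_\mu(y,t)|^2\,d\mu(y).
\]
By the second formula for $\varphi$ and Fubini's theorem,
\begin{equation}\label{average}
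v_\mu(x,t)=\int_0^5R^s_{\rho t/2,\,\rho t}\,\mu(x)\,\rho^s\psi(\rho)\,d\rho.
\end{equation}
The next two lemmas show that $\gamma_\mu$ controls $\beta_\mu$, first qualitatively and then quantitatively.

\begin{lemma}\label{blowup}
If \eqref{growth} holds at $x$ and $\int_0^\infty\gamma_\mu(x,t)^2\,\frac{dt}{t}<\infty$, then $\beta_\mu(x,t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $x=0$ and $t_i\to0$. Along a subsequence, the measures $\mu_i:=t_i^{-s}\mu(t_i\,\cdot)$ converge weakly to a measure $\nu$ with $\nu(B(0,r))\le Mr^s$ for all $r$. It suffices to show that $\supp\nu$ lies in an $n$-plane $L$. Indeed, weak convergence and \eqref{tail} then give
\[
\beta_\mu(0,t_i)^2\le\int\dist(z,L)^2w(z)\,d\mu_i(z)\to0.
\]

For each $t$ we have $v_{\mu_i}(\cdot,t)\to v_\nu(\cdot,t)$ locally uniformly, so $\gamma_\nu(0,t)\le\liminf_i\gamma_\mu(0,t_it)$. By Fatou's lemma, for every $b>0$,
\[
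\int_0^b\gamma_\nu(0,t)^2\,\frac{dt}{t}\le\liminf_i\int_0^{bt_i}\gamma_\mu(0,t)^2\,\frac{dt}{t}=0.
\]
As $v_\nu$ is continuous, $v_\nu(y,t)=0$ whenever $y\in\supp\nu$ and $t>|y|$.

Suppose that $\supp\nu$ contains affinely independent points $y_0,\dots,y_{n+1}$, and let $t>\max|y_i|$. Put $u(y):=t^{s+1}v_\nu(y,t)$ and $N(t):=\int\varphi(|z|/t)\,d\nu(z)$. Then
\[
Du(0)=N(t)\,\mathrm{Id}-A(t),\qquad A(t):=-\int\varphi'\Big(\frac{|z|}{t}\Big)\frac{z\otimes z}{t|z|}\,d\nu(z).
\]
The matrix $A(t)$ is positive semidefinite, and $\tr A(t)=tN'(t)$. On $B(0,t)$ we have $|D^2u|\le C\nu(B(0,6t))/t\le CN(3t)/t$. Since $u(y_i)=0$ for all $i$, Taylor's formula gives $|Du(0)e|\le C'N(3t)/t$ for every unit vector $e$ in the span of the vectors $y_i-y_0$. Here $C'$ depends on the points $y_i$ but not on $t$. Taking the trace over this span and enlarging $C'$, we get
\begin{equation}\label{trace}
tN'(t)\ge(n+1)N(t)-C'N(3t)/t.
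\end{equation}

Fix $p$ with $s<p<n+1$, and let $t_*>\max|y_i|$. The function $N(t)/t^p$ is positive on $[t_*,\infty)$ and tends to $0$ at infinity, so it attains its maximum there at some $t$. At this point $tN'(t)\le pN(t)$ and $N(3t)\le3^pN(t)$. Thus \eqref{trace} yields $n+1\le p+3^pC'/t_*$, which is false for large $t_*$.
\end{proof}

\begin{lemma}\label{decay}
For all $M,\tau>0$ there are $\lambda\in(0,1)$ and $\eps_1,C_1>0$ with the following property. If \eqref{growth} holds at $x$, $\mu(B(x,t))>\tau t^s$ and $\beta_\mu(x,t)\le\eps_1$, then
\[
\beta_\mu(x,\lambda t)^2\le\tfrac12\,\beta_\mu(x,t)^2+C_1\gamma_\mu(x,t)^2.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $t=1$, and write $\beta:=\beta_\mu(0,1)$. In this proof $C$ may depend on $M$ and $\tau$, but not on $\lambda$. Let $L$ be a best plane and $\Pi^\perp$ the orthogonal projection onto its normal space $W$. Let $\ell:\RR^d\to W$ be the affine map with linear part $\Pi^\perp$ that vanishes on $L$, so that $|\ell|=\dist(\cdot,L)$. Put
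\[
f_0(y):=\int\varphi(|y-z|)\,d\mu(z),\qquad f_1(y):=\int\ell(z)\,\varphi(|y-z|)\,d\mu(z).
\]
Since $\Pi^\perp(y-z)=\ell(y)-\ell(z)$, we have
\begin{equation}\label{identity}
\Pi^\perp v_\mu(y,1)=f_0(y)\,\ell(y)-f_1(y).
\end{equation}
On $B(0,1)$ we have $f_0\ge\tau$ and $\|f_0\|_{C^2}\le C$, while $\|f_1\|_{C^2}\le C\int_{B(0,6)}|\ell|\,d\mu\le C\beta$ by the Cauchy--Schwarz inequality. Hence $\|f_1/f_0\|_{C^2(B(0,1))}\le C\beta$.

Let $\ell_1$ be the first order Taylor polynomial of $f_1/f_0$ at $0$, and put $\tilde\ell:=\ell-\ell_1$. If $\eps_1$ is small, then $\|D\ell_1\|\le\frac12$. In that case $\tilde L:=\{\tilde\ell=0\}$ is an $n$-plane, and $\dist(\cdot,\tilde L)\le2|\tilde\ell|$. Using \eqref{identity} for $|y|<1$, and the bound $|\ell_1(y)|\le C\beta(1+|y|)$ for $|y|\ge1$, we find
\[
|\tilde\ell(y)|\le C\beta|y|^2+\tau^{-1}|v_\mu(y,1)|\,\mathbf 1_{\{|y|<1\}}+|\ell(y)|\,\mathbf 1_{\{|y|\ge1\}}.
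\]
Square this and integrate against $\lambda^{-2}w_\lambda\,d\mu$. For the first term use \eqref{tail}, for the second use $w_\lambda\le\lambda^{-s}$, and for the third use $w_\lambda(y)\le C\lambda^4w(y)$ for $|y|\ge1$. The result is
\[
\beta_\mu(0,\lambda)^2\le C\lambda^2\beta^2+C\lambda^{-s-2}\gamma_\mu(0,1)^2.
\]
Choose $\lambda$ so that $C\lambda^2\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
By \eqref{average} and Minkowski's inequality, $\int_0^\infty|v_\mu(x,t)|^2\,\frac{dt}{t}\le CM^2$ for $x\in F$. Let $y\in\RR^d$, and let $x$ be a point of $F$ nearest to $y$. For $t\ge|x-y|$ the mean value theorem gives
\[
|v_\mu(y,t)-v_\mu(x,t)|\le C\,\frac{|x-y|}{t}\,\frac{\mu(B(x,6t))}{t^s}\le CM\,\frac{|x-y|}{t}.
\]
Therefore $\int_{\dist(y,F)}^\infty|v_\mu(y,t)|^2\,\frac{dt}{t}\le CM^2$ for every $y\in\RR^d$. Since $\mu(F\cap B(y,t))\le M(2t)^s$, Fubini's theorem shows that
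\[
\int_F\int_0^\infty\gamma_\mu(x,t)^2\,\frac{dt}{t}\,d\mu(x)\le2^sM\int\!\!\int_{\dist(y,F)}^\infty|v_\mu(y,t)|^2\,\frac{dt}{t}\,d\mu(y)<\infty.
\]
So $\int_0^\infty\gamma_\mu(x,t)^2\,\frac{dt}{t}<\infty$ for $\mu$-a.e.\ $x\in F$. Fix such a point, and write $\beta(t)$ and $\gamma(t)$ for $\beta_\mu(x,t)$ and $\gamma_\mu(x,t)$. By Lemma~\ref{blowup}, $\beta(t)\to0$ as $t\to0$.

Given $\tau>0$, let $r$ be so small that $\beta\le\eps_1$ on $(0,r]$. Suppose that $\mu(B(x,t))>\tau t^s$ for all $t\in[a,b]\subset(0,r]$. By Lemma~\ref{decay},
\[
\int_a^b\beta(t)^2\,\frac{dt}{t}\le\int_{\lambda b}^b\beta(t)^2\,\frac{dt}{t}+\int_a^b\beta(\lambda t)^2\,\frac{dt}{t}
\le\log\frac1\lambda\,\sup_{t\le r}\beta(t)^2+\frac12\int_a^b\beta(t)^2\,\frac{dt}{t}+C_1\int_0^r\gamma(t)^2\,\frac{dt}{t}.
\]
The middle term is finite and can be absorbed on the left. Hence
\[
J^\tau_\mu(x,r)\le\Big(1+2\log\frac1\lambda\Big)\sup_{t\le r}\beta(t)^2+2C_1\int_0^r\gamma(t)^2\,\frac{dt}{t},
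\]
and the right-hand side tends to $0$ with $r$.
\end{proof}

We conclude with the geometric step, where Theorem~\ref{density} is applied.

\begin{proof}[Proof of Proposition~\ref{graph}]
We use two elementary bounds, valid for $0<\delta\le1$. If $L$ is a best plane for $\beta_\sigma(x,t)$, then Chebyshev's inequality gives
\begin{equation}\label{far}
\sigma(\{z\in B(x,2t):\ \dist(z,L)>\delta t\})\le C\delta^{-2}\beta_\sigma(x,t)^2\,t^s.
\end{equation}
If $V$ is any $q$-plane, then a covering by $C\delta^{-q}$ balls of radius $\delta t$ gives
\begin{equation}\label{near}
\sigma(\{z\in B(x,t):\ \dist(z,V)\le\delta t\})\le CM\delta^{s-q}\,t^s.
\end{equation}
At almost every $x$ we have $\beta_\sigma(x,t)\to0$, so these bounds with $V=L$ show that $\theta^{s,*}_\sigma(x)\le CM\delta^{s-n}$ for every $\delta$. Since the upper density is positive, $s=n$.

\emph{Step 1: normalization.} Choose $m>0$ so that the set $\{\theta^{n,*}_\sigma>2\cdot4^nm\}$ has positive measure. Let $\tau$ and $\eps_0$ be given by Theorem~\ref{density} for these $m$ and $M$. Next fix $\delta\in(0,1/40)$, small in terms of $M$ and $\tau$, and then $\eps>0$, small in terms of $m,\tau,\eps_0$ and $\delta$.

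The set above contains a compact set $F$ of positive measure on which $J^\tau_\sigma(\cdot,r_0)\le\eps$ for some $r_0>0$. By (F1) there are $x_0\in F$ and $r\le r_0$ with $\sigma(F\cap B(x_0,r/4))\ge2mr^n$. After rescaling we may assume that $r=1$. Choose orthogonal coordinates $z=(z',z'')\in\RR^n\times\RR^{d-n}$ in which $\{z''=0\}$ is a best plane for $\beta_\sigma(x_0,1)$. By \eqref{far}, the set
\[
F':=\{z\in F\cap B(x_0,1/4):\ |z''|\le\delta/4\}
\]
satisfies $\sigma(F')\ge2m-C\delta^{-2}\eps\ge m$.

\emph{Step 2: stretching.} Let $T(z',z''):=(z',z''/\delta)$, and let $\tilde\sigma$ be the image of $\sigma|_{F'}$ under $T$. Then $\|\tilde\sigma\|\ge m$, and $\supp\tilde\sigma$ has diameter at most $1$. Since $|z|\le|Tz|\le|z|/\delta$ and $w$ is radially decreasing,
\[
\tilde\sigma(B(Tx,t))\le\sigma(B(x,t)),\qquad\beta_{\tilde\sigma}(Tx,t)\le\delta^{-1}\beta_\sigma(x,t).
\]
So $\tilde\sigma$ has the same growth $M$, and $J^\tau_{\tilde\sigma}(Tx,1)\le\delta^{-2}\eps\le\eps_0$ for $x\in F'$. Thus Theorem~\ref{density} applies to $\tilde\sigma$. The preimage of $B(Tx,t)$ under $T$ lies in the thin slab
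\[
Q(x,t):=\{z\in B(x,t):\ |z''-x''|<\delta t\}.
\]
We obtain a Borel set $G\subset F'$ with $\sigma(G)>0$ such that
\begin{equation}\label{slab}
\sigma(Q(x,t))>\tau t^n\qquad\text{for all }x\in G\text{ and }0<t\le1.
\end{equation}
The essential point is that $\tau$ does not depend on $\delta$.

\emph{Step 3: the cone condition.} We claim that $|x''-y''|\le|x'-y'|$ for all $x,y\in G$. Suppose that this fails for some pair, and put $t:=|x-y|\le1/2$. Let $L$ be a best plane for $\beta_\sigma(x,t)$, and let $Z$ be the set in \eqref{far}. Then
\[
\sigma(Z)\le C\delta^{-2}\eps\,t^n\le\tau(\delta t)^n.
\]
By \eqref{slab}, neither $B(x,\delta t)$ nor $B(y,\delta t)$ is contained in $Z$. So $x$ and $y$ are both within $2\delta t$ of $L$. As $|x''-y''|\ge t/\sqrt2$, the plane $L$ is parallel to a unit vector $e$ with
\[
|e''|\ge\frac{1/\sqrt2-4\delta}{1+4\delta}\ge\frac12.
\]

The affine function $f(z):=(z''-x'')\cdot e''$ is $1$-Lipschitz, and its derivative in the direction $e$ is at least $1/4$. In particular, $V:=L\cap\{f=0\}$ is an $(n-1)$-plane. If $z\in Q(x,t)\setminus Z$, then $|f|\le2\delta t$ at the projection of $z$ onto $L$. Moving from this projection parallel to $e$, we reach $V$ within distance $8\delta t$. Hence $\dist(z,V)\le9\delta t$. Now \eqref{slab} and \eqref{near} give
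\[
\tau t^n<\sigma(Q(x,t))\le CM\delta\,t^n+\tau\delta^nt^n,
\]
which is impossible when $\delta$ is small in terms of $M$ and $\tau$.

This proves the claim. Thus $G$ is the graph of a $1$-Lipschitz function on a subset of $\RR^n$. Extending that function to $\RR^n$ gives the required graph $\Gamma$.
\end{proof}

\end{document}
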